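# Monomial bases and positivity in graded connected Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graded connected Hopf algebra of finite type over $\mathbb Q$ that is free, cofree, commutative or cocommutative has a basis with non-negative integer structure constants. In the free and cofree cases the result holds over $\mathbb Z$.

For cofree and cocommutative algebras our basis behaves like the monomial bases of Aguiar and Sottile. Comultiplication is deconcatenation, multiplication is non-negative and, under a mild condition, all terms in the antipode of a basis element have the same sign. No partial order is required. This covers enveloping algebras of graded Lie algebras, all Hopf algebras that are both free and cofree, and the Hopf algebra of tableaux.

Finally, we show that positivity can fail in general. To every arrangement of subspaces we attach a Hopf algebra that has a non-negative basis if and only if the arrangement generates a distributive lattice.

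## 1. Introduction

A combinatorial Hopf algebra usually comes with a basis in which products and coproducts have non-negative coefficients. Often there is a second such basis that also displays the coalgebra structure, the model being the monomial quasisymmetric functions. Aguiar and Sottile built bases of this kind for permutations [AS05] and binary trees [AS06], by Möbius inversion on the weak and Tamari orders. Bergeron, González D'León, Li, Pang and Vargas [BGLPV23] turned the method into axioms relating a poset to the Hopf operations. They verified these axioms for planar trees, generalized Stirling permutations and parking functions. See also [S20].

In all these cases the basis $\{M_w\}$ is indexed by the words $w$ in a graded alphabet. Writing $\ell(w)$ for the length of $w$, it has three properties.

- **(M1)** $\Delta(M_w)=\sum_{uv=w}M_u\otimes M_v$.
- **(M2)** Every product $M_uM_v$ has non-negative coefficients.
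- **(M3)** $(-1)^{\ell(w)}\mathcal S(M_w)$ has non-negative coefficients, where $\mathcal S$ is the antipode.

The axiomatic method needs a suitable poset for each algebra. For the Hopf algebra of tableaux, the known poset gives (M1) but not (M2) [MR21, BGLPV23]. We therefore ask which Hopf algebras have a basis with these properties, and which have a non-negative basis at all. All our Hopf algebras are graded, connected and of finite type.

### 1.1. Monomial bases without a poset

The existence of a basis satisfying (M1) is the definition of cofreeness. Our first theorem shows that (M2) imposes no further restriction on the Hopf algebra, and (M3) only a mild one.

**Theorem 1.1** (Theorem 3.1 and Proposition 3.2). *Let $\mathcal H$ be a cofree Hopf algebra over $\mathbb Z$ or an ordered field. Then $\mathcal H$ has a basis satisfying (M1) and (M2). The basis can be chosen to satisfy (M3) as well in each of the following cases:*

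1. *$\mathcal H$ has nonzero primitive elements in every degree $n\ge2$;*
2. *$\mathcal H$ is free;*
3. *$\mathcal S^2=\mathrm{id}$.*

*Over an ordered field, every cocommutative Hopf algebra has a basis satisfying (M1)–(M3), with multisets in place of words.*

Some hypothesis is needed for (M3), by Example 3.5. When $\mathcal H$ is both free and cofree, a monomial basis also yields a self-duality with non-negative entries, given by a recursion (Theorem 4.3).

### 1.2. Positive bases

We call a basis *positive* if its multiplication and comultiplication constants are all non-negative.

**Theorem 1.2** (Corollary 3.3). *Every Hopf algebra over $\mathbb Q$ that is free, cofree, commutative or cocommutative has a positive basis with integer structure constants.*

In particular, the enveloping algebra of any positively graded Lie algebra of finite type has a positive basis. For the maximal nilpotent subalgebra of a symmetric Kac–Moody algebra, Lusztig's canonical basis is one [L91]. We know of no earlier result for arbitrary Lie algebras. Dually, every commutative Hopf algebra has generators with a non-negative coproduct and a cancellation-free antipode. Forest formulas for the antipodes of right-handed Hopf algebras appear in [MP18].

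### 1.3. An obstruction to positivity

Theorem 1.2 does not extend even to smash products of commutative and cocommutative Hopf algebras.

**Theorem 1.3** (Theorem 5.3). *Let $U_1,\dots,U_r$ be subspaces of a finite-dimensional vector space over an ordered field. There is an explicit Hopf algebra, a smash product of a commutative and a cocommutative one, that has a positive basis if and only if $U_1,\dots,U_r$ generate a distributive lattice.*

Three lines in a plane give a Hopf algebra over $\mathbb Q$, of Gelfand–Kirillov dimension $20$, with no positive basis even over $\mathbb R$.

**Remark 1.4.** Our bases come from an explicit recursion, but they are not canonical, and we give no bijective interpretation of their structure constants. They do not replace the counting formulas of [AS05, AS06, BGLPV23] where those apply. Nor do we characterize all Hopf algebras with a positive basis; see Problem 5.4.

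Section 2 fixes notation. Section 3 states the existence theorem and shows that its hypotheses are needed. Section 4 contains applications, and Section 5 treats subspace arrangements. The proofs of Theorems 3.1 and 4.3 are postponed to Section 6.

## 2. Background

### 2.1. Notation

Throughout, $R$ is $\mathbb Z$ or an ordered field. A *Hopf algebra* is a graded Hopf algebra $\mathcal H=\bigoplus_{n\ge0}\mathcal H_n$ with $\mathcal H_0=R$ and each $\mathcal H_n$ free of finite rank. We write $\mathcal H^*$ for the graded dual and $\mathcal H_+$ for the augmentation ideal. For $h\in\mathcal H_+$, put $\Delta_+(h)=\Delta(h)-h\otimes1-1\otimes h$. Bases are homogeneous and contain $1$. The dual of a positive basis is positive.

An *alphabet* is a set of letters of positive degrees, with finitely many letters in each degree. We treat two cases at once. In the *ordered case*, a *word* is an element of the free monoid on the alphabet. In the *unordered case*, it is an element of the free commutative monoid.

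We write $|w|$ for the degree of $w$, and $\tilde w$ for its reversal, so that $\tilde w=w$ in the unordered case. A *factor* of $w$ is a word $v$ with $w=w'vw''$ for some words $w',w''$.

We use three standard facts [MM65, GR20].

- **(F1)** Over a field of characteristic zero, a commutative Hopf algebra is a polynomial algebra on homogeneous generators.
- **(F2)** If $\mathcal K$ is a free or polynomial graded algebra over a field, then any homogeneous lift of a basis of $\mathcal K_+/\mathcal K_+^2$ generates $\mathcal K$ freely, in the same sense.
- **(F3)** The algebra maps $\chi$ from a Hopf algebra to a commutative algebra form a group under convolution, and the inverse of $\chi$ is $\chi\circ\mathcal S$. Hence $\chi\circ\mathcal S^2=\chi$.

### 2.2. Monomial bases and their duals

**Definition 2.1.** A basis $\{M_w\}$ indexed by words is *monomial* if it satisfies (M1)–(M3). A Hopf algebra is *cofree* if it has a basis satisfying (M1) in the ordered case.

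Under (M1), the $M_a$ indexed by letters form a basis of the primitive elements. In [BGLPV23], the letters are the objects without global descents, and $\ell(w)-1$ is the number of global descents.

Let $\{y_w\}$ be the basis of $\mathcal K=\mathcal H^*$ dual to $\{M_w\}$. Define scalars $s_u^w$ by
$$\mathcal S(y_u)=\sum_w(-1)^{\ell(w)}s_u^w\,y_w .$$

**Lemma 2.2.** *Property (M1) holds if and only if $y_uy_v=y_{uv}$ for all words $u,v$. In that case, for letters $u_1,\dots,u_k$,*
$$s_{u_1\cdots u_k}^{\,w}=\sum_{w=w_k\cdots w_1}s_{u_1}^{w_1}\cdots s_{u_k}^{w_k}.\tag{1}$$
*Moreover, (M2) holds if and only if $\Delta_+(y_a)$ has non-negative coefficients for every letter $a$. Property (M3) holds if and only if $s_a^w\ge0$ for every letter $a$ and word $w$.*

*Proof.* The product, coproduct and antipode of $\mathcal K$ are the transposes of the coproduct, product and antipode of $\mathcal H$. It remains to note that $\Delta$ is multiplicative and $\mathcal S$ is antimultiplicative. ∎

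Thus a basis satisfying (M1) is the same as a system of free generators of $\mathcal K$ in the ordered case, or of polynomial generators in the unordered case.

## 3. Existence of monomial bases

### 3.1. The existence theorem

Suppose that $\mathcal H$ has a basis satisfying (M1). We consider two conditions.

- **(A)** $\mathcal S^2=\mathrm{id}$.
- **(B)** For any two distinct letters $a,b$, there is a letter of degree $|a|+|b|$.

Condition (B) depends only on the ranks of the modules of primitive elements.

**Theorem 3.1.** *Suppose that $\mathcal H$ has a basis satisfying (M1), in the ordered or the unordered case.*

1. *Then $\mathcal H$ has a basis satisfying (M1) and (M2).*
2. *If (A) or (B) holds, then $\mathcal H$ has a monomial basis.*

*In both parts, the structure constants can be taken to be integers when $R=\mathbb Q$. If $R$ is a field and $\{F_f\}$ is any basis with non-negative comultiplication constants, we may also require every $F_f$ to be a non-negative combination of the $M_w$.*

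The last statement replaces the relation $F_f=\sum_{g\ge f}M_g$ of the poset method.

**Proposition 3.2.** *Condition (A) holds if $\mathcal H$ is commutative or cocommutative. Condition (B) holds if $\mathcal H$ has nonzero primitives in every degree $n\ge2$, or if $\mathcal H$ is free and cofree.*

*Proof.* Only the last claim needs proof. For distinct letters $a,b$, the commutator $[M_a,M_b]$ is primitive of degree $|a|+|b|$. It suffices to show that it is nonzero.

Suppose that it vanishes. Then $p=M_a^{|b|}$ and $q=M_b^{|a|}$ commute and have the same degree $m$. In a free algebra, the multiplication $\mathcal H_m\otimes\mathcal H_m\to\mathcal H_{2m}$ is injective. Hence $p\otimes q=q\otimes p$.

The $k$-fold reduced coproduct of $M_a^k$ is $k!\,M_a^{\otimes k}$, and the next one vanishes. So $M_a^k$ equals $k!\,M_{a^k}$ plus shorter words. Thus $p$ and $q$ are nonzero and proportional, and comparing their longest words gives $a=b$, a contradiction. ∎

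**Corollary 3.3.** *A Hopf algebra over an ordered field that is free, cofree, commutative or cocommutative has a positive basis. Over $\mathbb Q$, its structure constants can be taken to be integers. Over $\mathbb Z$, every free, cofree or polynomial Hopf algebra has a positive $\mathbb Z$-basis.*

*Proof.* By Lemma 2.2 and (F1), either the algebra or its dual has a basis satisfying (M1). Apply Theorem 3.1(1), and dualize if necessary. ∎

Theorem 1.1 follows from Theorem 3.1, Proposition 3.2 and (F1).

**Example 3.4.** Suppose that $|a|=1$, $|b|=2$ and $M_aM_a=2M_{aa}-M_b$. Put $M'_{aa}=M_{aa}-M_b$. This element has the same reduced coproduct as $M_{aa}$, and
$$M_aM_a=2M'_{aa}+M_b,\qquad \mathcal S(M'_{aa})=M'_{aa}+M_b .$$
The general proof makes such corrections in every degree. The difficulty lies with the antipode on words of odd length, where the leading terms of the correction cancel.

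### 3.2. The hypotheses are needed

**Example 3.5.** *Property (M3) cannot always be achieved.* Let $\mathcal K=\mathbb Q\langle a,b,y\rangle$. Here $a,b$ are primitive of degree $1$, and $y$ has degree $3$ with $\Delta_+(y)=a\otimes[a,b]$. Then
$$\mathcal S(y)=-y+a[a,b],\qquad \mathcal S^2(y)=y-[a,[a,b]].$$

Any system of homogeneous free generators has the form $a',b',y'$. The elements $a',b'$ form a basis of $\mathcal K_1$, and $y'\in\lambda y+\mathbb Q\langle a,b\rangle$ with $\lambda\neq0$. Since $\mathcal S^2$ fixes $\mathbb Q\langle a,b\rangle$, the element $\mathcal S^2(y')-y'$ is a nonzero commutator.

Property (M3) would give $\mathcal S(y')=-y'-g$, where $g$ is a non-negative combination of words of length $3$ in $a',b'$. Then $\mathcal S^2(y')-y'=g+\tilde g$. This vanishes in the abelianization only if $g=0$, a contradiction. So the cofree Hopf algebra $\mathcal K^*$ has no monomial basis.

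**Example 3.6.** *Over $\mathbb Z$, commutativity and cocommutativity do not suffice.* Let $x,y$ be primitive of degree $1$, and put $c_p=\lfloor\sqrt p\rfloor$. Let $\mathcal H\subset\mathbb Q[x,y]$ be the ring generated by $x$, $y$ and the elements $(x+c_py)^p/p$ for all primes $p$. It is a Hopf algebra over $\mathbb Z$.

Suppose that $\mathcal H$ has a positive basis, with elements $u,v$ in degree $1$. Each monomial $u^iv^j$ is a non-negative combination of basis elements. Conversely, the iterated coproduct shows that each basis element is a non-negative combination of monomials. The two families span the same cone in each degree, so every basis element is a multiple of a monomial.

Write $x+c_py=\alpha u+\beta v$. It follows that $\alpha^pu^p/p\in\mathcal H_p$. After localizing at $p$, the quotient of $\mathcal H_p$ by the polynomials with integral coefficients is spanned by $(\alpha^pu^p+\beta^pv^p)/p$. Hence $p$ divides $\alpha\beta$. But $\alpha$ and $\beta$ each have the form $k+lc_p$, with integers $(k,l)\ne(0,0)$ independent of $p$. For large $p$ both are nonzero and smaller than $p$ in absolute value, a contradiction.

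## 4. Enveloping algebras, tableaux and self-duality

### 4.1. Enveloping algebras

**Corollary 4.1.** *Let $\mathfrak g$ be a positively graded Lie algebra of finite type over $\mathbb Q$. Then $U(\mathfrak g)$ has a monomial basis, indexed by multisets, with integer structure constants.*

This is the unordered case of Theorem 3.1. Dually, every graded unipotent group over $\mathbb Q$ has coordinates in which the group law has non-negative integer coefficients. In the formula for the inverse, every monomial with $\ell$ factors then has sign $(-1)^\ell$.

### 4.2. Tableaux

Malvenuto and Reutenauer [MR21] gave a basis satisfying (M1) for the dual of the Poirier–Reutenauer algebra [PR95]. Its letters are the indecomposable standard tableaux, which exist in every degree. So (B) holds.

**Corollary 4.2.** *The dual of the Poirier–Reutenauer Hopf algebra has a monomial $\mathbb Z$-basis.*

The failure of (M2) noted in [BGLPV23, Section 1.3] is therefore a feature of the chosen basis and not of the algebra.

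### 4.3. Self-duality

Foissy [F12] proved that a free and cofree Hopf algebra is self-dual. His construction chooses several complementary subspaces in each degree. A basis satisfying (M1) and (M2) replaces these choices by one scalar per degree, and makes the isomorphism non-negative.

Let $\mathcal H$ be free and cofree over an ordered field. Let $\{M_w\}$ satisfy (M1) and (M2), with dual basis $\{y_w\}$. Given scalars $t_1,t_2,\dots$, define a bilinear form on $\mathcal H^*$ as follows. Distinct degrees are orthogonal, and $\langle1,1\rangle=1$. For letters $a,b$ and nonempty words $v,w$, set
$$\begin{aligned}
\langle y_a,y_b\rangle&=t_{|a|}\,\delta_{ab},\\
\langle y_a,y_by_w\rangle&=\langle\Delta_+(y_a),\,y_b\otimes y_w\rangle,\\
\langle y_ay_v,y_w\rangle&=\langle y_a\otimes y_v,\,\Delta_+(y_w)\rangle .
\end{aligned}\tag{2}$$
The last two right-hand sides involve only lower degrees. So each $\langle y_v,y_w\rangle$ is a polynomial in the $t_n$ with non-negative coefficients.

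**Theorem 4.3.** *The form (2) is symmetric, and*
$$\Phi(y_v)=\sum_w\langle y_v,y_w\rangle\,M_w$$
*defines a Hopf morphism $\mathcal H^*\to\mathcal H$. It is an isomorphism provided each $t_n$ avoids a finite set that depends on $t_1,\dots,t_{n-1}$.*

Section 5.4 of [BGLPV23] asks for an explicit self-duality of the Hopf algebra $\mathsf{STSym}$ of generalized Stirling permutations. Applied to the monomial basis of that paper, (2) gives a family of self-dualities. Their matrices have non-negative integer entries when the $t_n$ are suitable positive integers.

## 5. Hopf algebras of subspace arrangements

### 5.1. Hopf algebra structure

Let $U_1,\dots,U_r$ be subspaces of a finite-dimensional vector space $U$ over an ordered field $\Bbbk$. Put
$$\rho=(r+1)^2,\qquad K=10\rho,\qquad g_\alpha=(r+1)\alpha .$$
For $1\le\alpha,\beta\le r$ we introduce the following generators, each linear in its argument $v$.

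| Generator | Range | Degree |
|---|---|---|
| $b_\alpha$ | | $K-g_\alpha$ |
| $c_\beta$ | | $K-\beta$ |
| $e_{\alpha\beta}(v)$ | $v\in U/U_\beta,\ \alpha\ne\beta$ | $K+g_\alpha+\beta$ |
| $a_\alpha(v)$ | $v\in U_\alpha$ | $2K+g_\alpha$ |
| $d_\beta(v)$ | $v\in U/U_\beta$ | $2K+\beta$ |
| $z(v)$ | $v\in U$ | $3K$ |

Let $\mathcal C$ be the symmetric algebra on all the generators except the $b_\alpha$. It is a Hopf algebra in which the generators $c,d,e$ are primitive and
$$\Delta_+a_\alpha(v)=\sum_{\beta\ne\alpha}c_\beta\otimes e_{\alpha\beta}(v),\qquad
\Delta_+z(v)=\sum_\beta c_\beta\otimes d_\beta(v).$$

Let $\partial_\alpha$ be the derivation of $\mathcal C$ with
$$\partial_\alpha e_{\alpha\beta}(v)=d_\beta(v),\qquad\partial_\alpha a_\alpha(v)=z(v),$$
which kills all other generators. The $\partial_\alpha$ commute, since every $\partial_\alpha\partial_\gamma$ kills the generators. They are also coderivations. It suffices to check this on generators, and for $a_\alpha(v)$ it holds because $d_\alpha(v)=0$ when $v\in U_\alpha$.

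We may therefore form the smash product
$$\mathcal H=\mathcal C\,\#\,\Bbbk[b_1,\dots,b_r],\qquad b_\alpha f=fb_\alpha+\partial_\alpha f\quad(f\in\mathcal C),$$
with each $b_\alpha$ primitive. It is a graded Hopf algebra. The *normal monomials*, in which all the $b_\alpha$ are written on the right, give a basis.

Each generator has degree within $\rho$ of $jK$ for some $j\in\{1,2,3\}$, which we call its *level*. A monomial of total level $j\geq1$ has degree strictly between $9j\rho$ and $11j\rho$.

Let $\Delta_{[\alpha]}$ be the sum of the components of $\Delta$ in the bidegrees $(K-\alpha,2K+\alpha)$ and $(2K+\alpha,K-\alpha)$.

**Lemma 5.1.** *If $h$ and $h'$ have degrees $2K+g_\alpha$ and $K-g_\alpha$, then $\Delta_{[\alpha]}(hh')=\Delta_{[\alpha]}(h'h)=0$.*

*Proof.* The element $h'$ is a multiple of $b_\alpha$, so it is primitive. In a term of either coproduct, consider the tensor factor of degree $K-\alpha$.

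If this factor contains $h'$, then the rest of it has degree $g_\alpha-\alpha$. This degree is positive and smaller than that of every generator, so the term vanishes.

Otherwise the factor comes from $\Delta(h)$, and its partner in $\Delta(h)$ has degree $K+g_\alpha+\alpha$. Only a generator $e_{\gamma\beta}$ could have this degree. But $g_\gamma+\beta=g_\alpha+\alpha$ forces $\gamma=\beta=\alpha$, which is excluded. ∎

Let $\pi:\mathcal H_{3K}\to U$ send $z(v)$ to $v$ and kill all other normal monomials.

**Lemma 5.2.** *If $h\in\mathcal H_{3K}$ and $\Delta_{[\beta]}(h)=0$, then $\pi(h)\in U_\beta$.*

*Proof.* Expand $\Delta(h)-\Delta^{\mathrm{op}}(h)$ in normal monomials. Write its part of the form $c_\beta\otimes d_\beta(\cdot)$ as $c_\beta\otimes d_\beta(\lambda(h))$, with $\lambda(h)\in U/U_\beta$. It suffices to show that $\lambda(h)$ is the class of $\pi(h)$ for every $h$. This is clear for $h=z(v)$.

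Every other normal monomial of degree $3K$ is either a product of primitive generators or of the form $a_\alpha(v)b_\alpha$. In the first case $\Delta(h)=\Delta^{\mathrm{op}}(h)$. In the second case,
$$\Delta_+(h)=a_\alpha(v)\otimes b_\alpha+b_\alpha\otimes a_\alpha(v)+\sum_{\gamma\ne\alpha}\bigl(c_\gamma b_\alpha\otimes e_{\alpha\gamma}(v)+c_\gamma\otimes e_{\alpha\gamma}(v)b_\alpha\bigr).$$
All these monomials are normal and none involves $d_\beta$. So $\lambda(h)=0=\pi(h)$ in both cases. ∎

### 5.2. Positivity and distributivity

**Theorem 5.3.** *The Hopf algebra $\mathcal H$ has a positive basis if and only if $U_1,\dots,U_r$ generate a distributive lattice under sum and intersection.*

*Proof.* Suppose that the lattice is distributive. Then $U$ has a basis such that each $U_\alpha$ is spanned by a subset of it [PP05, Chapter 1, Proposition 7.1]. Let $v$ run over this basis in the table above, discarding the generators that are zero. The maps $\Delta_+$ and $\partial_\alpha$ have non-negative coefficients on the resulting generators. Hence the normal monomials form a positive basis.

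Conversely, suppose that $\mathcal H$ has a positive basis. For each basis element $h$ of degree $3K$, let $\varphi_h(v)$ be the coefficient of $h$ in $z(v)$. Define an operator on $U$, of rank at most one, by
$$T_h(v)=\varphi_h(v)\,\pi(h).$$
Applying $\pi$ to $z(v)=\sum_h\varphi_h(v)h$ gives $\sum_hT_h=\mathrm{id}_U$.

We claim that $T_h$ preserves each $U_\alpha$. Suppose that $\varphi_h(v)\ne0$ for some $v\in U_\alpha$. Since
$$z(v)=b_\alpha a_\alpha(v)-a_\alpha(v)b_\alpha,$$
the element $h$ occurs in a product of two basis elements of degrees $2K+g_\alpha$ and $K-g_\alpha$, in some order. By Lemma 5.1, the map $\Delta_{[\alpha]}$ kills this product. All coefficients are non-negative, so nothing can cancel, and $\Delta_{[\alpha]}(h)=0$. Lemma 5.2 gives $\pi(h)\in U_\alpha$, which proves the claim.

Thus $T_h$ preserves every subspace in the lattice. We conclude with an argument familiar from the theory of rank-one operators [L76]. Let $X,Y,Z$ be in the lattice, and let $v\in X\cap(Y+Z)$. If $T_h(v)\ne0$, then $\pi(h)\in X$. Also $\varphi_h$ is nonzero on $Y$ or on $Z$, so $\pi(h)$ lies in $Y$ or in $Z$. Therefore
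$$v=\sum_hT_h(v)\in(X\cap Y)+(X\cap Z).$$
So the lattice is distributive. ∎

Three distinct lines in a plane do not generate a distributive lattice over any field. For them the table has $3+3+6+3+3+2=20$ generators. As an algebra, $\mathcal H$ is then the enveloping algebra of a $20$-dimensional Lie algebra. This gives the example announced after Theorem 1.3.

Lemma 5.1 relies on gaps in the grading, which the usual combinatorial examples do not have.

**Problem 5.4.** Does every Hopf algebra over $\mathbb R$ with $\dim\mathcal H_1=1$ have a positive basis?

## 6. Proofs of the general theorems

### 6.1. Proof of the existence theorem

We prove Theorem 3.1 in $\mathcal K=\mathcal H^*$, using Lemma 2.2. We modify the generators $y_a$ in order of increasing degree.

Fix $n$, and let $W_n$ be the finite set of words of degree $n$ and length at least $2$. These words involve only letters of degree less than $n$, whose generators have already been modified. For each letter $a$ of degree $n$, we replace $y_a$ by
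$$y'_a=y_a+\sum_{u\in W_n}\varphi(u)\,y_u,\qquad\varphi(u)=N+\psi(u).\tag{3}$$
We choose the function $\psi$ first, and then take $N\in R$ sufficiently large. The substitution is unitriangular, so the new generators still generate $\mathcal K$ freely, also over $\mathbb Z$.

**Step 1: the coproduct.** Assume inductively that the generators of degree less than $n$ have non-negative coproducts. Then so does every $y_u$ with $u\in W_n$.

Let $v,v'$ be nonempty words with $|v|+|v'|=n$. The term $y_v\otimes y_{v'}$ occurs in $\Delta_+(y_vy_{v'})$ with coefficient at least $1$. Its coefficient in $\Delta_+(y'_a)$ is therefore an affine function of $N$ with slope at least $1$. For large $N$, all these coefficients are positive, whatever $\psi$ is. Taking $\psi=0$ proves part (1).

From now on we assume (A) or (B).

**Step 2: stiff and loose words.** Call a word of length at least $2$ *stiff* if its length is odd and none of its factors of positive even length has the degree of a letter. Call it *loose* otherwise. Reversal preserves both classes.

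Since $\mathcal S$ acts as $-1$ on $\mathcal K_+/\mathcal K_+^2$, we have $s_b^c=\delta_{bc}$ for letters $b,c$. We add the following to the induction hypothesis, for every letter $b$ with $|b|<n$ and every $w\in W_{|b|}$:
$$s_b^w>0\ \text{ if $w$ is loose},\qquad s_b^w=0\ \text{ if $w$ is stiff}.\tag{4}$$

Let $u,w\in W_n$. We deduce three statements from (1) and (4).

**(i)** *We have $s_u^w\ge0$. If $\ell(w)\le\ell(u)$, then $s_u^w=\delta_{u\tilde w}$.*

Indeed, each $w_i$ in a nonzero term of (1) is nonempty. If $\ell(w)\le\ell(u)$, each $w_i$ is thus a letter, and so $w_i=u_i$.

**(ii)** *If $w$ is stiff, then $s_u^w=\delta_{u\tilde w}$.*

In a nonzero term of (1), each $w_i$ has the degree of a letter, so its length is odd. If this length were at least $3$, then $w_i$ would be stiff and the term would vanish by (4). Hence all the $w_i$ are letters.

**(iii)** *If $w$ is loose and of odd length, then $s_u^w>0$ for some $u\in W_n$ with $\ell(u)<\ell(w)$.*

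Write $w=w'vw''$, where $v$ has positive even length and the degree of a letter $b$. Then $v\ne w$, so $|b|<n$. Take $u$ to be the reversal of $w'bw''$. We have $2\le\ell(u)<\ell(w)$. Since $v$ is loose, (1) and (4) give $s_u^w\ge s_b^v>0$.

**Step 3: the choice of $\psi$.** Before the substitution (3), write
$$\mathcal S(y_a)=-y_a+\sum_{u\in W_n}(-1)^{\ell(u)}\sigma^u\,y_u .$$
Applying $\mathcal S$ again gives
$$\mathcal S^2(y_a)-y_a=\sum_{u\in W_n}(-1)^{\ell(u)}\sigma^u\bigl(\mathcal S(y_u)-y_u\bigr).$$
Let $w\in W_n$ be stiff. By (ii), the coefficient of $y_w$ on the right is $\sigma^w+\sigma^{\tilde w}$. We claim that
$$\sigma^w+\sigma^{\tilde w}=0.\tag{5}$$

Under (A), this is immediate. Under (B), adjacent letters of a stiff word must be equal, so $w=b^k$ for some letter $b$. Let $\chi:\mathcal K\to R[t]$ be the algebra map sending $y_b$ to $t$ and all other generators to $0$. The coefficient in question is that of $t^k$ in $\chi(\mathcal S^2(y_a)-y_a)$. It vanishes by (F3), which proves (5).

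In particular, $\sigma^w=0$ when $w$ is stiff and $w=\tilde w$. From each pair $\{w,\tilde w\}$ of distinct stiff words in $W_n$, choose one word $w$ and put $\psi(w)=\sigma^w$. Put $\psi=0$ on all other words. By (5), every stiff $w\in W_n$ now satisfies
$$\sigma^w-\psi(w)+\psi(\tilde w)=0.\tag{6}$$

**Step 4: the antipode.** From (3) we get
$$\mathcal S(y'_a)+y'_a=\mathcal S(y_a)+y_a+\sum_{u\in W_n}\varphi(u)\bigl(\mathcal S(y_u)+y_u\bigr).$$
By (i), the value of $s_a^w$ for the new generator, with $w\in W_n$, is
$$\sigma^w+(-1)^{\ell(w)}\varphi(w)+\varphi(\tilde w)+\sum_{\substack{u\in W_n\\ \ell(u)<\ell(w)}}\varphi(u)\,s_u^w.\tag{7}$$
There are three cases.

- If $\ell(w)$ is even, then (7) is an affine function of $N$ with slope at least $2$.
- If $\ell(w)$ is odd and $w$ is loose, then the slope is $\sum_{\ell(u)<\ell(w)}s_u^w$. This is positive by (i) and (iii).
- If $w$ is stiff, then the last sum in (7) vanishes by (ii). The remaining terms add up to $0$ by (6).

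So for large $N$, both (4) and the conclusion of Step 1 hold in degree $n$. This completes the induction, and Lemma 2.2 gives part (2).

**Step 5: the two refinements.** Let $R=\mathbb Q$. Before applying (3), multiply $y_a$ by a positive integer so that $\Delta_+(y_a)$ has integer coefficients. The recursion for the antipode shows that the $\sigma^u$, and hence $\psi$, are integers. Taking $N$ to be an integer keeps all structure constants integral.

Finally, let $R$ be a field, and let $\{F_f\}$ have non-negative comultiplication constants. Then the dual basis $\{F_f^*\}$ has non-negative multiplication constants. By (F2), we may choose the initial generators $y_a$ among the $F_f^*$. Take $N$ large enough that $\varphi\ge0$ in (3). By induction, every final $y_w$ is a non-negative combination of the $F_f^*$. Hence
$$F_f=\sum_wy_w(F_f)\,M_w$$
has non-negative coefficients. ∎

### 6.2. Proof of the self-duality formula

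We prove Theorem 4.3. The last rule in (2) says that $\Phi$ is the algebra map determined by its values on the free generators $y_a$.

Suppose that $\Phi$ commutes with coproducts in degrees less than $|a|$. The tensor $\tau=(\Phi\otimes\Phi)\Delta_+(y_a)$ then satisfies
$$(\Delta_+\otimes\mathrm{id})\,\tau=(\mathrm{id}\otimes\Delta_+)\,\tau .$$
By (M1), the coefficient of $M_u\otimes M_v$ in $\tau$ depends only on the word $uv$. Taking $u$ to be a letter, the second rule in (2) identifies this coefficient with $\langle y_a,y_{uv}\rangle$. Thus $\Delta_+\Phi(y_a)=\tau$. By induction, $\Phi$ is a Hopf morphism.

The pairing of any graded Hopf morphism $\mathcal H^*\to\mathcal H$ obeys the last two rules in (2). Such a morphism is therefore determined by the values of its pairing on pairs of letters. The transpose of $\Phi$ has the same values there as $\Phi$, so the form is symmetric.

Now suppose that $\Phi$ is bijective in degrees less than $n$. List the words of degree $n$ with those in $W_n$ first and the letters last. The Gram matrix is
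$$\begin{pmatrix}G&B\\B^{\mathsf T}&t_nI\end{pmatrix},$$
where $G$ and $B$ do not depend on $t_n$.

The elements $\Phi(y_a)$ with $|a|<n$ lift a basis of the indecomposables of $\mathcal H$ in degrees less than $n$. Since $\mathcal H$ is free, (F2) shows that they generate a free subalgebra. So $\Phi$ is injective on the span of the $y_w$ with $w\in W_n$. In other words, $\ker G\cap\ker B^{\mathsf T}=0$, and the form $BB^{\mathsf T}$ is positive definite on $\ker G$.

Choose a complement $V$ of $\ker G$, so that $G$ is nondegenerate on $V$. In an adapted basis, the lowest term of the polynomial $\det(G-sBB^{\mathsf T})$ is
$$(-s)^{\dim\ker G}\,\det(G|_V)\,\det\bigl(BB^{\mathsf T}|_{\ker G}\bigr)\ne0 .$$
For $t_n\ne0$, the Gram matrix is invertible exactly when $G-t_n^{-1}BB^{\mathsf T}$ is. This fails for only finitely many $t_n$, which completes the induction. ∎
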